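\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks = true, citecolor = blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{{\bf 1}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\high}{high}
\DeclareMathOperator{\low}{low}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{question}{Question}
\newtheorem*{Hughes}{Hughes}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title{Lossless $\ell^p$-improving for discrete spherical averages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $\ell^p\to\ell^r$ norm of the discrete spherical average, up to constants depending only on the dimension, for every $d\geq4$, every radius and all $1\le p\le r\le\infty$. In particular, the $\ell^p$-improving inequality of Hughes holds with no $\epsilon$-loss in the whole range $\frac{d+2}{d}\le p\le 2$, including the endpoint. We also determine the norms of the dyadic discrete spherical maximal function for $d\geq5$, where the range of exponents is new even if a loss is allowed. The proofs combine a circle method decomposition in which different moduli are almost orthogonal with an incidence count based on cells cut out by congruences.
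\end{abstract}

\maketitle

\section{Introduction}

Littman \cite{Littman} showed that averaging over the unit sphere maps $L^{\frac{d+1}{d}}(\R^d)$ to $L^{d+1}(\R^d)$. This paper is about the arithmetic counterpart of his theorem. For $d\ge4$, $\lambda\in\N$ and $f:\Z^d\to\C$, put
\[
A_\lambda f(x):=N_d(\lambda)^{-1}\sum_{y\in\Z^d:\,|y|^2=\lambda}f(x-y),
\]
where $N_d(\lambda):=\#\{y\in\Z^d:|y|^2=\lambda\}$. The main theorem of \cite{Hughes} reads as follows.

\begin{Hughes}
Let $d\ge4$, $\frac{d+1}{d-1}\le p\le2$ and $\epsilon>0$, and let $\lambda$ be odd if $d=4$. Then
\begin{equation}\label{eq:Hughes}
\|A_\lambda f\|_{\ell^{p'}(\Z^d)}\le C_{p,\epsilon}\,\lambda^{\epsilon-\frac d2(\frac2p-1)}\|f\|_{\ell^p(\Z^d)}.
\end{equation}
\end{Hughes}

\noindent
Han and Yang \cite{HY} recently extended \eqref{eq:Hughes}, still with the factor $\lambda^\epsilon$, to $p\ge\frac{d+2}{d}$. Our main result removes this factor and identifies every norm of $A_\lambda$. Let $\lambda_*:=\lambda$ if $d\ge5$, and let $\lambda_*$ be the odd part of $\lambda$ if $d=4$.

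\begin{theorem}\label{thm:main}
If $d\ge4$ and $\frac{d+2}{d}\le p\le2$, then for all $\lambda\in\N$,
\begin{equation}\label{eq:main}
\|A_\lambda f\|_{\ell^{p'}(\Z^d)}\le C_d\,\lambda_*^{-\frac d2(\frac2p-1)}\|f\|_{\ell^p(\Z^d)}.
\end{equation}
More generally, for all $1\le p\le r\le\infty$,
\begin{equation}\label{eq:allnorms}
\|A_\lambda\|_{\ell^p\to\ell^r}\eqsim\lambda_*^{-\frac d2(\frac1p-\frac1r)}+N_d(\lambda)^{-\frac1p}+N_d(\lambda)^{\frac1r-1}.
\end{equation}
The constants depend only on $d$.
\end{theorem}

\noindent
The second theorem of \cite{Hughes} is a restricted weak-type bound for the dyadic maximal function at $(p,r)=(\frac d{d-2},\frac d2)$. Our method settles this problem too.

\begin{theorem}\label{thm:dyadic}
If $d\ge5$, $\Lambda\in\N$ and $1\le p\le r\le\infty$, then
\begin{equation}\label{eq:dyadic}
\Big\|\sup_{\Lambda\le\lambda<2\Lambda}|A_\lambda|\Big\|_{\ell^p\to\ell^r}\eqsim\Lambda^{-\frac d2(\frac1p-\frac1r)}+\Lambda^{-\frac{d-2}{2p}}+\Lambda^{\frac d{2r}-\frac{d-2}2},
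\end{equation}
with constants depending only on $d$. In particular, the norm is $O(\Lambda^{-\frac d2(\frac1p-\frac1r)})$ if and only if $p\ge\frac d{d-2}$ and $r\le\frac{dp}2$.
\end{theorem}

\subsection{Motivation}

Questions~2 and~3 of \cite{Hughes}, which grew out of a question of Jim Wright, ask for the best rate of decay in these inequalities with a constant independent of the radius. Three familiar examples limit the answer. In them we suppose that $8\nmid\lambda$ if $d=4$, so that $\lambda_*\eqsim\lambda$.

\begin{example}[a large cube]
Let $f$ be the indicator function of a cube of side $10\sqrt\lambda$. Then $A_\lambda f=1$ on a positive proportion of the cube, so $\|A_\lambda\|_{\ell^p\to\ell^r}\gtrsim\lambda^{-\frac d2(\frac1p-\frac1r)}$.
\end{example}

\begin{example}[a sphere]
Let $f$ be the indicator function of $\{|x|^2=\lambda\}$. Then $A_\lambda f(0)=1$, so $\|A_\lambda\|_{\ell^p\to\ell^r}\ge N_d(\lambda)^{-1/p}$.
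\end{example}

\begin{example}[a point]
Let $f=\one_{\{0\}}$. Then $\|A_\lambda f\|_{\ell^r}=N_d(\lambda)^{\frac1r-1}$. If $d\ge5$, the dyadic maximal function of $f$ has size $\Lambda^{-\frac{d-2}2}$ at $\eqsim\Lambda^{d/2}$ points.
\end{example}

These give the lower bounds in \eqref{eq:allnorms} and \eqref{eq:dyadic}. At $p=\frac{d+2}d$, $r=p'$ the three examples produce the same power of $\lambda$, and one might fear that intermediate examples accumulate into a logarithm. The next theorem rules this out by a power saving.

\begin{theorem}\label{thm:incidence}
For each $d\ge4$ there is $c>0$ with the following property. If $\lambda\in\N$, with $8\nmid\lambda$ when $d=4$, and $E,F\subset\Z^d$ are finite, then
\[
\#\{(x,y)\in E\times F:|x-y|^2=\lambda\}\lesssim|E|+|F|+N_d(\lambda)\lambda^{\frac d2}\Big(\frac{|E||F|}{\lambda^d}\Big)^{\frac d{d+2}+c}.
\]
\end{theorem}

\subsection{Comparison to recent works}

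Independently of Hughes, Kesler and Lacey \cite{KL} proved \eqref{eq:Hughes} for $p>\frac{d+1}{d-1}$, with $\lambda^\epsilon$ replaced by a constant depending on the number of prime factors of $\lambda$. A constant independent of $\lambda$ was obtained in \cite{Hughes,KLM} for $d\ge5$ and $p>\frac d{d-2}$. The closest work to Theorem~\ref{thm:main} is that of Han and Yang \cite{HY}. Their incidence bound corresponds to Theorem~\ref{thm:incidence} with $c=0$ and an additional factor $\lambda^\epsilon$.

For the maximal function, the sparse bounds of Kesler, Lacey and Mena \cite{KLM} give the estimate $O(\Lambda^{-\frac d2(\frac1p-\frac1r)})$ when $(\frac1p,\frac1r)$ is inside the quadrilateral with vertices
\[
(0,0),\quad\big(\tfrac{d-2}d,\tfrac{d-2}d\big),\quad\big(\tfrac{d-2}d,\tfrac2d\big),\quad\Big(\tfrac{d^3-4d^2+4d+1}{(d-2)(d^2+1)},\tfrac{2d^2-5d+5}{(d-2)(d^2+1)}\Big).
\]
Theorem~\ref{thm:dyadic} shows that the true region is strictly larger. It is the closed triangle spanned by the first two vertices and $\big(\frac{d-2}d,\frac{2(d-2)}{d^2}\big)$.

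We borrow several ideas. The plan of treating large sets by the circle method, and small sets by counting affinely independent tuples, is that of \cite{HY}. The moment bound for Ramanujan sums goes back to Bourgain \cite{Bourgain} and was brought to spherical averages in \cite{Hughes_sparse}. The device of absorbing the part of the low frequency kernel that lives on the sphere is from \cite{KLM}, and is also used in \cite{HY}.

\subsection{Overview of the proofs}

For large sets we split the sphere into a low and a high frequency part, using the delta method \cite{DFI,HB}. Earlier arguments add up the $\ell^2$ norms of the high frequency pieces over the moduli $q$. This is wasteful, particularly when $\lambda$ has many small prime factors. We first subtract the mean from each prime power factor of the Ramanujan sum, as in the Hoeffding decomposition of probability theory. Pieces with different moduli then have almost disjoint spectra, in the spirit of Ionescu and Wainger \cite{IW}. The subtracted means contribute only an absolutely convergent singular series.

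For small sets we use the K\H{o}v\'ari--S\'os--Tur\'an argument \cite{KST} inside the cells of a partition, as in \cite{CEGSW}. Our cells are pieces of residue classes modulo a well-chosen prime. The ranges covered by the two methods overlap, which yields the power saving.

\subsection{Organization of the paper}

Section~\ref{sec:notation} fixes notation that lets us treat fixed and variable radii together. Sections~\ref{sec:large} and~\ref{sec:small} contain the estimates for large and small sets. Theorems~\ref{thm:main} and~\ref{thm:incidence} are proved in Section~\ref{sec:single}, and Theorem~\ref{thm:dyadic} in Section~\ref{sec:dyadic}. Section~\ref{sec:questions} lists some problems that we leave open.

\section{Notation}\label{sec:notation}

\begin{itemize}
\item $X\lesssim Y$ means $X\le CY$, and $X\eqsim Y$ means $X\lesssim Y\lesssim X$. Constants may depend on $d$. An estimate containing $\epsilon$ holds for every small $\epsilon>0$, with a constant depending on $\epsilon$.

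\item $e(t):=e^{2\pi it}$. The Fourier transforms on $\Z^d$ and on Euclidean space are $\widehat f$ and $\widetilde f$. The letter $\pp$ denotes a prime, $\tau$ is the divisor function, and $p'$ is the exponent dual to $p$.

\item Given $\Lambda\in\N$, put $R:=\Lambda^{1/2}$ and $N:=N_d(\Lambda)$. Our theorems and propositions are trivial for bounded $R$, so we assume that $R$ is large.

\item In the \emph{fixed case}, $d\ge4$, $\cL:=\{\Lambda\}$ and $d_*:=d-1$; here we assume $8\nmid\Lambda$ if $d=4$. In the \emph{variable case}, $d\ge5$, $\cL:=[\Lambda,2\Lambda)\cap\N$ and $d_*:=d$.

\item It is classical \cite{Grosswald} that $N_d(\lambda)\eqsim\lambda^{\frac{d-2}2}$ for $d\ge5$, and that $N_4(\lambda)\eqsim\lambda\sum_{t\mid\lambda}t^{-1}$ for $8\nmid\lambda$. Thus in both cases $R^{d-2}\lesssim N\lesssim R^{d-2+\epsilon}$, and $N_d(\lambda)\eqsim N$ for $\lambda\in\cL$.

\item A \emph{configuration} consists of sets $E,F\subset\Z^d$ lying in one cube of side $10R$, and a number $\lambda(y)\in\cL$ for each $y\in F$. We write
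\begin{gather*}
S_y:=\{x\in\Z^d:|x-y|^2=\lambda(y)\},\qquad I:=\sum_{y\in F}|E\cap S_y|,\\
\delta:=\frac I{|E||F|},\qquad\alpha:=\frac{|E|}{(11R)^d},\qquad\beta:=\frac{|F|}{(11R)^d},\qquad\rho:=\alpha\beta.
\end{gather*}
The pairs counted by $I$ are \emph{incidences}. We always assume $I>0$, so that $R^{-2d}\lesssim\rho\le1$. Note that $I\lesssim N|F|$.
\end{itemize}

\section{Incidences between large sets}\label{sec:large}

This section proves the following estimate in both the fixed and the variable case.

\begin{proposition}\label{prop:large}
For every $\eta>0$ there is $c=c(d,\eta)>0$ such that every configuration satisfies
\[
I\lesssim_\eta NR^d\rho^{\frac d{d+2}+c}+R^{\frac{d_*}2+\eta}(|E||F|)^{1/2}.
\]
\end{proposition}

We first collect the arithmetic that we need. The Ramanujan sum $c_q(n):=\sum_{a\in(\Z/q)^*}e(an/q)$ is multiplicative in $q$ and satisfies $|c_q(n)|\le(q,n)$. For $m\in\Z^d$ let
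\[
\Kl(q,\lambda;m):=q^{-d}\sum_{x\in(\Z/q)^d}c_q(|x|^2-\lambda)\,e(-m\cdot x/q).
\]
A one-dimensional Gauss sum with leading coefficient coprime to $q$ has modulus at most $(2q)^{1/2}$. Parseval's identity in $\lambda$ therefore gives
\begin{equation}\label{eq:Gauss}
\sum_{\lambda\bmod q}|\Kl(q,\lambda;m)|^2\le2^dq^{2-d}.
\end{equation}
For odd $q$, the bounds of Weil and Sali\'e give $|\Kl(q,\lambda;m)|\lesssim q^{\epsilon-\frac{d-1}2}(q,\lambda)^{1/2}$; see \cite[Proposition~7]{Magyar}. If $q=2^iq_1$ with $q_1$ odd, we use \eqref{eq:Gauss} for the factor $2^i$ and get $|\Kl(q,\lambda;m)|^2\lesssim q^{\epsilon+1-d}t$ with $t=2^i(q_1,\lambda)$. As $q$ ranges over $[Q,2Q)$, the divisor $t$ of $q$ takes $O(\tau(\lambda)\log2Q)$ values, each at most $2Q/t$ times. Hence
\begin{equation}\label{eq:Weil}
\sum_{Q\le q<2Q}\max_m|\Kl(q,\lambda;m)|^2\lesssim(Q\lambda)^\epsilon Q^{2-d}.
\end{equation}
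We also have
\begin{equation}\label{eq:series}
\sum_{q\ge1}|\Kl(q,\lambda;0)|\lesssim NR^{2-d}\quad\text{for}\quad\lambda\in\cL.
\end{equation}
For $d\ge5$ this follows from \eqref{eq:Gauss}. For $d=4$ the summand is multiplicative, and the powers of $2$ contribute a bounded factor by \eqref{eq:Gauss}. For odd $q$ it equals $q^{-2}|c_q(\lambda)|\le q^{-2}(q,\lambda)$, so the sum is $\lesssim\sum_{t\mid\lambda}t^{-1}$, as required.

Now remove the mean from each local factor of the Ramanujan sum:
\[
B_{q,\lambda}(x):=\prod_{\pp^i\|q}\big(c_{\pp^i}(|x|^2-\lambda)-\Kl(\pp^i,\lambda;0)\big).
\]
This function depends only on $x$ and $\lambda$ modulo $q$, and
\begin{equation}\label{eq:Hoeffding}
c_q(|x|^2-\lambda)=\sum_{q_1q_2=q,\ (q_1,q_2)=1}B_{q_1,\lambda}(x)\Kl(q_2,\lambda;0).
\end{equation}
Let $\cM_q$ be the set of $m\in\Z^d$ such that $m\notin\pp^i\Z^d$ for every prime power $\pp^i\|q$. Equivalently, every prime factor of $q$ divides the least denominator of $m/q$. By the Chinese remainder theorem, the $m$th Fourier coefficient of $B_{q,\lambda}$ is $\Kl(q,\lambda;m)$ if $m\in\cM_q$, and is zero otherwise.

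Fix a smooth function $\Psi:\R^d\to[0,1]$ which equals $1$ for $|u|^2\le2$ and vanishes for $|u|\ge2$. Put $\Psi_t(u):=\Psi(u)e(t|u|^2)$. The letter $L$ runs over $1,2,4,\dots$. Let $\Delta_1:=[-1,1]$ and $\Delta_L:=\{L/2<|t|\le L\}$ for $L\ge2$. Let $\mu_L$ be Lebesgue measure on $\Delta_L$, with a unit mass at $0$ added when $L=1$. Its total mass is $O(L)$.

\begin{lemma}\label{lem:decomposition}
For $\lambda\in\cL$ we have $N^{-1}\one_{\{|x|^2=\lambda\}}=\sum_{q\le8R}\sum_LK_\lambda^{q,L}(x)$ on $\Z^d$, where
\[
K_\lambda^{q,L}(x)=B_{q,\lambda}(x)\int\Psi_t(x/R)\,d\mu_\lambda^{q,L}(t)
\]
and the complex measures $\mu_\lambda^{q,L}$ satisfy $|\mu_\lambda^{q,L}|\lesssim R^{-d}(1+qL/R)^{-10d}\mu_L$.
\end{lemma}

Given $1\le Z\le R$, let $K_\lambda^{\low}$ be the sum of the terms with $qL\le Z$, and let $K_\lambda^{\high}$ be the sum of the others.

\begin{lemma}\label{lem:low}
For $\lambda\in\cL$ we have $\|K_\lambda^{\low}\|_{\ell^\infty}\lesssim R^{-d}Z^{2+\epsilon}$. Moreover, for each $k\in\N$,
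\[
\Big(\sum_{|x|^2\ne\lambda}|K_\lambda^{\low}(x)|^k\Big)^{1/k}\lesssim_kR^{\frac dk-d}Z^{1+\epsilon}.
\]
\end{lemma}

\begin{lemma}\label{lem:high}
Let $\gamma:=\frac{d-2}2$ in the fixed case and $\gamma:=\frac{d-3}2$ in the variable case. Then
\[
\Big\|\max_{\lambda\in\cL}|K_\lambda^{\high}*f|\Big\|_{\ell^2}\lesssim\big(Z^{\epsilon-\gamma}+R^{\epsilon-\frac12}Z^{1-\gamma}\big)\|f\|_{\ell^2}.
\]
\end{lemma}

In these lemmas the only factor $R^\epsilon$ is attached to a negative power of $R$.

\begin{proof}[Proof of Proposition~\ref{prop:large}]
We may assume $\eta\le\frac12$. Let $1\le Z\le R^{1-\eta}$, and let $\epsilon$ be small in terms of $\eta$. Write
\[
\frac IN=\sum_{y\in F}\sum_{x\in E}\big(K^{\low}_{\lambda(y)}+K^{\high}_{\lambda(y)}\big)(y-x).
\]
The incident pairs contribute $O(R^{-d}Z^{2+\epsilon}I)$ to the low frequency sum. For large $R$ this is at most $I/(2N)$, and we move it to the left side. For the other pairs we use H\"older's inequality in $x$ and Lemma~\ref{lem:low} with $k\ge1/\epsilon$. For the high frequency sum we use Cauchy--Schwarz and Lemma~\ref{lem:high}. The result is
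\begin{equation}\label{eq:lowhigh}
\frac I{NR^d}\lesssim Z^{1+\epsilon}\rho^{1-\epsilon}+\big(Z^{\epsilon-\gamma}+R^{\epsilon-\frac12}Z^{1-\gamma}\big)\rho^{1/2}.
\end{equation}

We claim that the expression in parentheses is $O(Z^{-\gamma_1}+R^{\frac12-\gamma+\eta})$ for some $\gamma_1$ with $\gamma_1>\frac{d-2}4$ and $\gamma_1\ge\gamma-\frac12$. In the variable case with $d=5$ we have $\gamma=1$ and take $\gamma_1=\frac78$. In all other cases $\gamma-\frac12\ge\frac{d-2}4$. Since $R^{\epsilon-\frac12}\le Z^{-\frac12-\frac\eta4}$, we may then take $\gamma_1=\gamma-\frac12+\frac\eta4$.

Choose $\kappa$ with $\frac{d-2}{2(d+2)\gamma_1}<\kappa<\frac2{d+2}$, and put $Z:=\min\{\rho^{-\kappa},R^{1-\eta}\}$. Both $1-\kappa$ and $\frac12+\kappa\gamma_1$ exceed $\frac d{d+2}$. So for small $\epsilon$ and $c$, the right side of \eqref{eq:lowhigh} is
\[
\lesssim\rho^{\frac d{d+2}+c}+R^{\frac12-\gamma+d\eta}\rho^{1/2}.
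\]
Finally $NR^{\frac12-\gamma}\lesssim R^{\frac{d_*}2+\eta}$, and $\eta$ was arbitrary.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:decomposition}}

We recall the delta symbol of \cite{DFI,HB}. Fix a nonzero smooth $\omega\ge0$ supported in $(\frac12,1)$, and let $\Omega:=\sum_{k\ge1}\omega(k/R)\eqsim R$. Pairing each divisor $k$ of $n\neq0$ with $|n|/k$ shows that
\[
\one_{\{n=0\}}=\Omega^{-1}\sum_{k\ge1,\ k\mid n}\Big(\omega\Big(\frac kR\Big)-\omega\Big(\frac{|n|}{kR}\Big)\Big).
\]
If $|n|\le4R^2$, then only $k\le8R$ contribute. Inserting $\one_{\{k\mid n\}}=k^{-1}\sum_{q\mid k}c_q(n)$, we obtain for such $n$
\begin{equation}\label{eq:delta}
\one_{\{n=0\}}=\frac1{\Omega R}\sum_{q\le8R}c_q(n)\,h\Big(\frac qR,\frac n{R^2}\Big),
\end{equation}
where $h(z,y):=\sum_{j\ge1}(zj)^{-1}\big(\omega(zj)-\omega(|y|/zj)\big)$.

Let $\phi(u):=u^{-1}\omega(1/u)$, a smooth function supported in $(1,2)$ whose integral is $\omega_0:=\int u^{-1}\omega(u)\,du$. The function
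\[
\Phi(v):=\omega_0-\sum_{j\ge1}j^{-1}\omega(|v|/j)
\]
is constant near $0$. By Poisson summation it equals $-\sum_{k\ne0}\widetilde\phi(k|v|)$ for $v\ne0$, so it is a Schwartz function. Comparing the first half of $h$ with an integral gives $h(z,y)=z^{-1}\Phi(y/z)+\varepsilon_z$, where $\varepsilon_z=O(1)$ does not depend on $y$. Therefore
\[
h(z,y)=\int e(ty)\,d\nu_z(t),
\]
where $\nu_z$ is $\widetilde\Phi(zt)\,dt$ plus the mass $\varepsilon_z$ at $0$. For $z\le8$ we have $|\nu_z|\lesssim(1+zL)^{-10d}\mu_L$ on $\Delta_L$.

Now put $n=|x|^2-\lambda$ in \eqref{eq:delta}, multiply by $N^{-1}\Psi(x/R)$, and apply \eqref{eq:Hoeffding}. This gives the decomposition with
\[
d\mu_\lambda^{q,L}(t):=\frac{e(-t\lambda/R^2)\one_{\Delta_L}(t)}{N\Omega R}\sum_{q_2\le8R/q,\ (q_2,q)=1}\Kl(q_2,\lambda;0)\,d\nu_{qq_2/R}(t).
\]
The bound for these measures follows from \eqref{eq:series}.

\subsection{Proof of Lemma~\ref{lem:low}}

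Write $n=|x|^2-\lambda$, and let $\tau_Z(n)$ be the number of positive integers $t\le Z$ dividing $n$. The means $\Kl(\pp^i,\lambda;0)$ are bounded, so $|B_{q,\lambda}(x)|\lesssim q^\epsilon(q,n)$. Hence $K_\lambda^{\low}$, which is supported in $|x|\le2R$, satisfies
\[
|K_\lambda^{\low}(x)|\lesssim R^{-d}Z^{1+\epsilon}\sum_{q\le Z}\frac{(q,n)}q\lesssim R^{-d}Z^{1+2\epsilon}\tau_Z(n).
\]
The first assertion follows because $\tau_Z\le Z$. For the second, it suffices to show that
\[
\sum_{|x|\le2R,\ n\ne0}\tau_Z(n)^k\lesssim_kR^dZ^\epsilon.
\]
If $Z^k>R$, this follows from the divisor bound. Suppose $Z^k\le R$. For $t\le R$, the proportion of $x\in(\Z/t)^d$ with $t\mid n$ is $t^{-1}\sum_{q\mid t}\Kl(q,\lambda;0)\lesssim\tau(t)/t$. Expand the $k$th power and group the $k$-tuples of divisors by their least common multiple $t$. The sum is then $\lesssim R^d\sum_{t\le Z^k}\tau(t)^{k+1}/t\lesssim_kR^dZ^\epsilon$.

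\subsection{Proof of Lemma~\ref{lem:high}}

The source of orthogonality is the following count. For $Q\ge1$, $\xi\in\R^d$ and $\varrho>0$,
\begin{equation}\label{eq:count}
\#\{q\in[Q,2Q):|\xi-m/q|\le\varrho\text{ for some }m\in\cM_q\}\lesssim Q^\epsilon+Q^2\varrho.
\end{equation}
Suppose first that all the fractions $m/q$ that occur are equal, with least denominator $q_0<2Q$. Then each $q$ is composed of primes dividing $q_0$. The number of such $q<2Q$ is at most $(2Q)^\epsilon\prod_{\pp\mid q_0}(1-\pp^{-\epsilon})^{-1}\lesssim Q^{2\epsilon}$. Suppose instead that two of the fractions differ in the $i$th coordinate. All the pairs $(q,m_i)$ lie in the parallelogram $\{(u,v):|u|\le2Q,\ |v-u\xi_i|\le2Q\varrho\}$, which contains the origin and two linearly independent lattice points. By Pick's theorem it contains $O(Q^2\varrho)$ lattice points. This proves \eqref{eq:count}.

Fix dyadic $Q\le8R$ and $L$, and put $H:=QL$. Below, $q$ runs over $[Q,2Q)\cap[1,8R]$. Define
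\[
W_q(\xi):=\sum_{m\in\cM_q}\big(1+RL^{-1}|\xi-m/q|\big)^{-10d}.
\]
Each $q$ has $O((1+Q\varrho)^d)$ fractions $m/q$ within $\varrho$ of $\xi$. Summing over $\varrho=2^jL/R$, $j\ge0$, gives $W_q\lesssim(1+H/R)^d$. With \eqref{eq:count}, the same summation gives
\begin{equation}\label{eq:W1}
\sum_qW_q\lesssim(Q^\epsilon+H^2/R)(1+H/R)^d,
\end{equation}
and consequently
\begin{equation}\label{eq:W2}
\Big(\sum_qW_q^2\Big)^{1/2}\lesssim H^\epsilon(1+HR^{-1/2})(1+H/R)^d.
\end{equation}

By Poisson summation, the Fourier transform of $B_{q,\lambda}\Psi_t(\cdot/R)$ is
\begin{equation}\label{eq:multiplier}
R^d\sum_{m\in\cM_q}\Kl(q,\lambda;m)\,\widetilde{\Psi_t}\big(R(\xi-m/q)\big).
\end{equation}
For $t\in\Delta_L$ we have $|\widetilde{\Psi_t}(\zeta)|\lesssim L^{-d/2}(1+|\zeta|/L)^{-10d}$. This follows from stationary phase if $|\zeta|\le8L$ and from integration by parts otherwise. We claim that, for any subset $\mathcal Q$ of our moduli,
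\begin{equation}\label{eq:block}
\Big\|\max_{\lambda\in\cL}\Big|\sum_{q\in\mathcal Q}K_\lambda^{q,L}*f\Big|\Big\|_{\ell^2}\lesssim H^{\epsilon-\gamma}\,\frac{1+HR^{-1/2}}{1+H/R}\,\|f\|_{\ell^2}.
\end{equation}

In the fixed case the multiplier of the operator in \eqref{eq:block} is
\[
\lesssim L^{1-\frac d2}(1+H/R)^{-10d}\sum_q\max_m|\Kl(q,\Lambda;m)|\,W_q(\xi).
\]
If $H\le R^{1/2}$, we apply \eqref{eq:Gauss} and \eqref{eq:W1}. If $H>R^{1/2}$, we apply Cauchy--Schwarz, \eqref{eq:Weil} and \eqref{eq:W2}, noting that $R^\epsilon\le H^{2\epsilon}$. Either way we get \eqref{eq:block}.

In the variable case put $f_{q,\lambda,t}:=(B_{q,\lambda}\Psi_t(\cdot/R))*f$. The maximum in \eqref{eq:block} is pointwise
\[
\lesssim R^{-d}(1+H/R)^{-10d}Q^{1/2}\int\Big(\sum_q\sum_{\lambda\bmod q}|f_{q,\lambda,t}|^2\Big)^{1/2}d\mu_L(t).
\]
By \eqref{eq:Gauss} and Minkowski's inequality, the $\ell^2$ norm of \eqref{eq:multiplier} in $\lambda\bmod q$ is $\lesssim R^dQ^{1-\frac d2}L^{-\frac d2}W_q(\xi)$. So by Plancherel's theorem the square function has $\ell^2(\Z^d)$ norm
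\[
\lesssim R^dQ^{1-\frac d2}L^{-\frac d2}\sup_\xi\Big(\sum_qW_q(\xi)^2\Big)^{1/2}\|f\|_{\ell^2}.
\]
Now \eqref{eq:block} follows from \eqref{eq:W2}, since $Q^{1/2}H^{1-\frac d2}\le H^{-\gamma}$.

The kernel $K_\lambda^{\high}$ is a sum of such blocks with $H>Z/2$, and each dyadic $H$ arises from $O(\log2H)$ pairs $(Q,L)$. Since $\gamma\ge1$, summing \eqref{eq:block} proves the lemma.

\section{Incidences between small sets}\label{sec:small}

We start with a known bound for lattice points on sections of a sphere; compare \cite[Lemma~2.1]{HY}.

\begin{lemma}\label{lem:flats}
Let $y\in\Z^d$ and $\lambda\in\cL$. An affine subspace $V\subset\R^d$ of dimension $k\ge2$ contains $O(R^{k-2+\epsilon})$ points $x\in\Z^d$ with $|x-y|^2=\lambda$, uniformly in $V$.
\end{lemma}

\begin{proof}
Fixing a coordinate that is not constant on $V$ lowers $k$ by one and costs a factor $O(R)$. So let $k=2$. We may assume that there are at least three such points. They are not collinear, so their differences give integer vectors $v_1,v_2$ of length $O(R)$ which span the direction of $V$. A point $x\in V\cap\Z^d$ is determined by the integers $t_i=(x-y)\cdot v_i$. Let $g$ be the Gram determinant of $v_1,v_2$, and let $z$ be the orthogonal projection of $x-y$ onto their span. Then
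\[
\big(|v_1|^2t_2-(v_1\cdot v_2)t_1\big)^2+gt_1^2=|v_1|^2g|z|^2.
\]
The right side is the same positive integer $n\le R^{O(1)}$ for all our points. The ring of integers of $\mathbb Q(\sqrt{-g})$ has at most $6\tau(n)$ elements of norm $n$.
\end{proof}

Fix a configuration and a partition of $F$ into \emph{cells}. For $x\in E$ and a cell $C$, the \emph{star} of $(x,C)$ is $\{y\in C:x\in S_y\}$. The sizes of the stars add up to $I$. We write $J$ for the number of pairs $(x,C)$ with nonempty star, and $G$ for an upper bound on the size of the cells. For the \emph{trivial partition}, which has one cell, we have $G=|F|$ and $J\le|E|$, and we set $Q:=1$.

\begin{lemma}\label{lem:cells}
Suppose that $1\le Q\le1/\delta$ and $Q^{d_*}\le\delta|F|$. Then there are a prime $\pp\in(Q,2Q]$ and a partition of $F$ into cells, each lying in a residue class modulo $\pp$, with
\[
G\eqsim|F|Q^{-d_*-1}\quad\text{and}\quad J\lesssim|E|Q^{d_*}\log R.
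\]
\end{lemma}

\begin{proof}
Let $I_\pp$ count the pairs $(x,y)\in E\times F$ with $\pp\mid|x-y|^2-\lambda(y)$. There are $\gtrsim Q/\log2Q$ primes in $(Q,2Q]$, and a nonzero integer of size $O(R^2)$ is divisible by $O(\log R/\log2Q)$ of them. So one of these primes has
\[
I_\pp\lesssim I+|E||F|Q^{-1}\log R\lesssim|E||F|Q^{-1}\log R,
\]
where we used $\delta\le1/Q$.

Put $G:=\lceil|F|Q^{-d_*-1}\rceil$. The hypotheses give $Q^{d_*+1}\le|F|$, so $G$ has the stated size. Sort the points $y\in F$ into classes according to $(y,\lambda(y))\bmod\pp$. Cut each class into \emph{full} cells of size $G$ and at most one smaller cell.

If $(x,C)$ has a nonempty star, then $|x-y|^2\equiv\lambda(y)\pmod\pp$ for every $y\in C$. Hence the full cells contribute at most $I_\pp/G$ to $J$. For a given $x$, this congruence holds for at most $\pp^d$ classes in the variable case, and for at most $2\pp^{d-1}$ classes in the fixed case. Hence the other cells contribute $O(|E|Q^{d_*})$.
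\end{proof}

Call a star \emph{$k$-degenerate} if more than half of its points lie in an affine subspace of dimension $k-1$.

\begin{lemma}\label{lem:stars}
Take the trivial partition or a partition from Lemma~\ref{lem:cells}, and let $1\le k\le d-2$. If the sizes of the $k$-degenerate stars add up to at most $I/2$, then
\[
\delta^{k+1}Q^k|E|\lesssim R^{d-k-2+\epsilon}.
\]
\end{lemma}

\begin{proof}
A star of size $D$ which is not $k$-degenerate contains at least $(D/2)^{k+1}$ affinely independent tuples $(y_0,\dots,y_k)$. For such a tuple, $S_{y_0}\cap\dots\cap S_{y_k}$ lies in an affine subspace of dimension $d-k$. By Lemma~\ref{lem:flats}, the tuple therefore occurs for $O(R^{d-k-2+\epsilon})$ points $x$. At most $|F|G^k$ tuples lie within a single cell. H\"older's inequality now gives
\[
I^{k+1}\lesssim J^k|F|G^kR^{d-k-2+\epsilon}.
\]
It remains to insert $I=\delta|E||F|$ and $GJ\lesssim|E||F|Q^{-1}\log R$.
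\end{proof}

\section{The discrete spherical averages}\label{sec:single}

In the fixed case, the complement to Proposition~\ref{prop:large} is the following.

\begin{lemma}\label{lem:small}
In the fixed case, every configuration with $I\ge8(|E|+|F|)$ satisfies $\delta^{d+\frac12}|E||F|\lesssim R^{d-4+\epsilon}$.
\end{lemma}

The next lemma passes from sets to functions, and applies in both cases. Let $M:=N$ in the fixed case and $M:=R^d$ in the variable case, so that $I\lesssim M|E|$.

\begin{lemma}\label{lem:functions}
Let $1<p<r<\infty$ and $c>0$. Suppose that every configuration satisfies
\begin{equation}\label{eq:hypothesis}
I\lesssim|E|+|F|+NR^d\alpha^{1/p}\beta^{1/r'}\rho^c.
\end{equation}
Then
\[
\Big\|\max_{\lambda\in\cL}|A_\lambda|\Big\|_{\ell^p\to\ell^r}\lesssim_cR^{-d(\frac1p-\frac1r)}+N^{-1/p}+N^{-1}M^{1/r},
\]
with a constant that is locally uniform in $(p,r)$.
\end{lemma}

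\begin{proof}[Proof of Theorem~\ref{thm:incidence}]
Take $\Lambda=\lambda$. First consider a configuration with $I\ge8(|E|+|F|)$. Since $I/(NR^d)\lesssim R^2\delta\rho$, Lemma~\ref{lem:small} gives the first of the following bounds. The second is Proposition~\ref{prop:large}.
\begin{align*}
\frac I{NR^d\rho^{d/(d+2)}}&\lesssim R^\epsilon\big(R^{d-3}\rho^{\frac{d-1}{d+2}}\big)^{\frac2{2d+1}},\\
\frac I{NR^d\rho^{d/(d+2)}}&\lesssim_\eta\rho^{c(d,\eta)}+R^\eta\big(R^{d-3}\rho^{\frac{d-2}{d+2}}\big)^{-\frac12}.
\end{align*}
Put $\sigma:=\frac{d-3}{2d-3}>0$. If $\rho\le R^{-2(d+2)\sigma}$, then the first parenthesis is at most $R^{-\sigma}$. Otherwise the second parenthesis is at least $R^\sigma$. Fix $\epsilon$ and $\eta$ small in terms of $d$, and recall that $R^{-2d}\lesssim\rho$. We find $c>0$ such that every configuration satisfies
\begin{equation}\label{eq:local}
I\lesssim|E|+|F|+NR^d\rho^{\frac d{d+2}+c}.
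\end{equation}

For general $E$ and $F$, tile $\R^d$ by cubes of side $R$. Let $F_i$ be the part of $F$ in the $i$th cube, and let $E_i$ be the part of $E$ in the concentric cube of side $10R$. We may sum \eqref{eq:local} over $i$, because $\sum_i(|E_i||F_i|)^a\lesssim(|E||F|)^a$ for $a\ge\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $d=4$ and $8\mid\lambda$, then every solution of $|y|^2=\lambda$ lies in $2\Z^4$. Thus $A_\lambda$ acts on each coset of $2\Z^4$ as a copy of $A_{\lambda/4}$, and neither side of \eqref{eq:allnorms} changes when $\lambda$ is replaced by $\lambda/4$. So we may assume that we are in the fixed case with $\Lambda=\lambda$. The lower bound was proved in the introduction.

Define $p_0$ by $N^{-1/p_0}=R^{-d(2/p_0-1)}$. Since $N=R^{d-2+o(1)}$, we have $1/p_0\to\frac d{d+2}$ as $R\to\infty$. For large $R$, then, \eqref{eq:local} gives \eqref{eq:hypothesis} at $(p_0,p_0')$ with $c/2$ in place of $c$. Lemma~\ref{lem:functions} yields the upper bound in \eqref{eq:allnorms} at the point $V=(1/p_0,1/p_0')$ of the $(\frac1p,\frac1r)$ plane. At this point the three terms of \eqref{eq:allnorms} are comparable.

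The norm of $A_\lambda$ is $1$ at $(0,0)$ and $(1,1)$, and is $N^{-1}$ at $(1,0)$. Apply the Riesz--Thorin theorem on the three triangles
\[
\{(0,0),(1,1),V\},\qquad\{(0,0),(1,0),V\},\qquad\{(1,1),(1,0),V\}.
\]
On them it bounds the norm by the first, second and third term of \eqref{eq:allnorms} respectively. Finally \eqref{eq:main} follows, because $N^{-1/p}\lesssim R^{-(d-2)/p}\le R^{-d(2/p-1)}$ when $p\ge\frac{d+2}d$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:small}}

By symmetry assume $|F|\le|E|$. Put $T_1:=2$ and $T_k:=C_\epsilon R^{k-2+\epsilon}$ for $k\ge2$, with the constant of Lemma~\ref{lem:flats}. In the fixed case each star of $x$ lies on the sphere of radius $R$ about $x$. So for $k\ge2$ a $k$-degenerate star has fewer than $2T_{k-1}$ points. By hypothesis $\delta|F|=I/|E|\ge4T_1$.

Suppose that $4T_{k-1}\le\delta|F|<4T_k$ for some $2\le k\le d-2$. Lemma~\ref{lem:stars} applies to the trivial partition and gives $\delta^{k+1}|E|\lesssim R^{d-k-2+\epsilon}$. Multiplying by $\delta|F|<4T_k$ gives $\delta^d|E||F|\lesssim R^{d-4+2\epsilon}$, which suffices.

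Otherwise $\delta|F|\ge4T_{d-2}$. Put $X:=\delta|F|/T_{d-2}$ and $Y:=\delta|E|$, so that $1\le X\le Y$. Apply Lemma~\ref{lem:cells} with $Q:=\min\{1/\delta,X^{\frac1{d-1}}\}$. The $(d-2)$-degenerate stars have total size $O(IT_{d-3}T_{d-2}^{-1}\log R)$, which is at most $I/2$ for large $R$. Hence
\[
\delta^{d-2}Q^{d-2}Y\lesssim R^\epsilon.
\]
If $Q=1/\delta$, then $\delta^2|E||F|\le Y^2\lesssim R^{2\epsilon}$, which suffices. If not, then
\[
(XY)^{\frac{2d-3}{2d-2}}\le X^{\frac{d-2}{d-1}}Y\lesssim R^\epsilon\delta^{2-d}.
\]
Since $\frac{(d-2)(2d-2)}{2d-3}<d-\frac32$ and $XY=\delta^2|E||F|/T_{d-2}$, the lemma follows.

\subsection{Proof of Lemma~\ref{lem:functions}}

On a cube of side $R$, the function $A_\lambda f$ depends only on the values of $f$ in the concentric cube of side $10R$. As $p\le r$, it suffices to bound $\sum_yg(y)A_{\lambda(y)}f(y)$ for every choice of $\lambda(y)\in\cL$, where $f,g\ge0$ are supported in one cube of side $10R$ and $\|f\|_{\ell^p}=\|g\|_{\ell^{r'}}=1$.

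The $n$th largest value of $f$ is at most $n^{-1/p}$. So $f\lesssim\sum_{j\ge0}2^{-j/p}\one_{E_j}$ for subsets $E_j$ of the cube with $|E_j|\le2^j\lesssim R^d$. Likewise $g\lesssim\sum_{k\ge0}2^{-k/r'}\one_{F_k}$ with $|F_k|\le2^k\lesssim R^d$. By \eqref{eq:hypothesis} and the trivial bounds, the number of incidences between $E_j$ and $F_k$ is
\[
\lesssim\min\{2^j,N2^k\}+\min\{2^k,M2^j\}+NR^d\Big(\frac{2^j}{R^d}\Big)^{\frac1p+c}\Big(\frac{2^k}{R^d}\Big)^{\frac1{r'}+c}.
\]
Multiply by $N^{-1}2^{-j/p-k/r'}$ and sum. Summing the first term over $j$ gives $O(N^{-1/p}2^{-k(\frac1p-\frac1r)})$, which is summable in $k$. Summing the second over $k$ gives $O(N^{-1}M^{1/r}2^{-j(\frac1p-\frac1r)})$, which is summable in $j$. The third is a product of two increasing geometric series, with sum $O(R^{-d(\frac1p-\frac1r)})$.

\section{The dyadic discrete spherical maximal function}\label{sec:dyadic}

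In this section we are in the variable case.

\begin{proposition}\label{prop:variable}
Let $d\ge5$, $\frac1p=\frac{d-2}d$ and $\frac1r=\frac{2(d-2)}{d^2}$. Then \eqref{eq:hypothesis} holds for some $c=c(d)>0$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:dyadic}]
The three terms of \eqref{eq:dyadic} agree at $V=\big(\frac{d-2}d,\frac{2(d-2)}{d^2}\big)$. There the upper bound follows from Proposition~\ref{prop:variable} and Lemma~\ref{lem:functions}. Localizing to cubes of side $R$ and using H\"older's inequality, we deduce that the norm is $O(1)$ at $U=(\frac{d-2}d,\frac{d-2}d)$. The norm is trivially $O(1)$ at $(0,0)$, $O(\Lambda)$ at $(1,1)$, and $O(\Lambda^{-\frac{d-2}2})$ at $(1,0)$.

Linearize the supremum and interpolate on the convex hulls of
\[
\{(0,0),U,V\},\qquad\{(0,0),(1,0),V\},\qquad\{U,V,(1,0),(1,1)\}.
\]
This bounds the norm by the first, second and third term of \eqref{eq:dyadic} respectively. The lower bound was proved in the introduction.
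\end{proof}

\subsection{Proof of Proposition~\ref{prop:variable}: reduction to exponents}

Suppose that the proposition is false. Then for each $j\in\N$ there are $\Lambda$ and a configuration with
\begin{equation}\label{eq:counter}
I>j\big(|E|+|F|+NR^d\alpha^{1/p}\beta^{1/r'}\rho^{1/j}\big).
\end{equation}
Since $I\lesssim N|F|$, we have $R\to\infty$ as $j\to\infty$. Put $n:=d-2$. After passing to a subsequence,
\[
\delta=R^{-u+o(1)},\qquad I/|F|=R^{n-s+o(1)},\qquad I/|E|=R^{b+o(1)}
\]
for some $u,b\ge0$ and $0\le s\le n$. Thus $|E|=R^{n-s+u+o(1)}$ and $|F|=R^{b+u+o(1)}$. We claim that $w:=b-s$ satisfies
\begin{equation}\label{eq:window}
\frac{2s}n+\frac{nu}2\le w\le2.
\end{equation}

Since $I/(NR^d)\eqsim R^2\delta\alpha\beta$, the inequality \eqref{eq:counter} implies
\[
2-u+\frac2d(u-s-2)+\frac{2n}{d^2}(b+u-d)\ge0.
\]
This rearranges to the lower bound in \eqref{eq:window}. For the upper bound, fix $\eta>0$ and apply Proposition~\ref{prop:large}. If the first term there dominates, take its geometric mean with the bound $I\lesssim NR^d\beta$, using the weights $1-4/d^2$ and $4/d^2$. This gives $I\lesssim_\eta NR^d\alpha^{1/p}\beta^{1/r'}\rho^{c(d,\eta)/2}$, which contradicts \eqref{eq:counter} for large $j$. Hence $I^2\lesssim_\eta R^{d+2\eta}|E||F|$ for large $j$, and $w\le2+2\eta$. This proves \eqref{eq:window}.

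Next we show that
\begin{equation}\label{eq:strict}
w>0\quad\text{and}\quad s<n.
\end{equation}
If $w=0$, then $s=u=0$ by \eqref{eq:window}. But a $1$-degenerate star is a single point, and $I\ge4|E|$. So Lemma~\ref{lem:stars} applies to the trivial partition with $k=1$, and gives $s\ge1-u$, a contradiction. If $s=n$, then $u=0$ and $b=d$ by \eqref{eq:window}. Since $I\ge2|F|$, there are at least $I^2/(2|F|)$ triples $(x,x',y)$ with $x\ne x'$ in $E\cap S_y$. Given $x$ and $x'$, the center $y$ lies on a hyperplane, which leaves $O(R^{d-1})$ choices. Thus $\delta^2|F|\lesssim R^{d-1}$, that is, $b-u\le d-1$. This is again a contradiction.

For $0\le v\le u$ with $dv<b$, we may apply Lemma~\ref{lem:cells} with $Q=\min\{R^v,1/\delta\}=R^{v+o(1)}$. We call the result the \emph{partition of level $v$}. It has
\begin{equation}\label{eq:level}
G=R^{b+u-(d+1)v+o(1)}\quad\text{and}\quad I/J\ge R^{b-dv-o(1)}.
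\end{equation}
A $k$-degenerate star has $O(R^{k-1})$ points. So Lemma~\ref{lem:stars} gives
\begin{equation}\label{eq:kv}
s\ge k(1-u+v)\quad\text{if}\quad1\le k\le n,\quad0\le v\le u,\quad dv<b+1-k.
\end{equation}
If $k>s$, then the conclusion fails for $v=u$, so $u\ge(b+1-k)/d$. We may then let $v$ increase to $(b+1-k)/d$, and obtain
\begin{equation}\label{eq:k}
u\ge1-\frac sk+\frac{b+1-k}d\quad\text{for integers $k\le n$ with $s<k<b+1$.}
\end{equation}

\subsection{Six or more dimensions}

Let $k:=\min\{n,\lceil s+w/2\rceil\}$ and $\theta:=k-s$. By \eqref{eq:strict} we have $0<\theta<1+w/2\le2$, so \eqref{eq:k} applies. Insert it into \eqref{eq:window}:
\[
w\ge\frac{2k}n+\frac{n\theta}{2k}-\frac{2\theta}n+\frac n{2d}(w+1-\theta).
\]
For $d\ge6$ we have $\frac2n\le\frac12$ and $\frac n{2d}\ge\frac13$. Therefore
\begin{equation}\label{eq:final}
\frac{2k}n+\frac{n\theta}{2k}-\frac{5\theta}6\le\frac{2w-1}3\le1.
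\end{equation}
If $k=n$, the left side is $2-\theta/3>1$. Otherwise $\theta\ge w/2$, and the left side is at least $2\sqrt\theta-\frac56\theta$. For $\theta\le1$ this is at least $\frac76\theta\ge\frac7{12}w>\frac{2w-1}3$. For $1\le\theta\le2$ it exceeds $1$, because it is concave and exceeds $1$ at both endpoints. In each case \eqref{eq:final} fails. This proves Proposition~\ref{prop:variable} for $d\ge6$.

\subsection{Five dimensions}

Here we need a better bound for the intersection of two spheres. Let $y\ne y'$ lie in $F$, and let $z$ be a primitive integer vector parallel to $y-y'$. We call $|z|$ the \emph{height} of the pair; it is $O(R)$. We claim that
\begin{equation}\label{eq:height}
|S_y\cap S_{y'}|\lesssim R^{2+\epsilon}|z|^{-1/2}.
\end{equation}
The intersection lies in a translate of the lattice $\Z^5\cap z^\perp$, which has covolume $|z|$. A reduced basis of this lattice satisfies $1\le|v_1|\le\dots\le|v_4|$ and $\prod|v_i|\eqsim|z|$, and a lattice vector of length $O(R)$ has $i$th coordinate $O(R/|v_i|)$. In particular $|v_4|\lesssim R$ and $|v_3||v_4|\gtrsim|z|^{1/2}$. Fixing the last two coordinates covers the intersection by $O(R^2|z|^{-1/2})$ planes, and Lemma~\ref{lem:flats} gives \eqref{eq:height}.

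If $y$ and $y'$ lie in the same cell of a partition from Lemma~\ref{lem:cells}, then $y'-y$ is a nonzero multiple of $\pp z$. Given $y$ and $z$, there are thus $O(R/(Q|z|))$ choices of $y'$. Summing \eqref{eq:height} over $|z|\le X$, we get for every $X>0$
\begin{equation}\label{eq:lowheight}
\sum_{\substack{y\ne y'\text{ in the same cell}\\\text{height}\,\le X}}|S_y\cap S_{y'}|\lesssim|F|R^{3+\epsilon}Q^{-1}X^{7/2}.
\end{equation}

For $d=5$, the inequalities \eqref{eq:window} say that
\begin{equation}\label{eq:five}
b\le s+2\quad\text{and}\quad u\le\tfrac23b-\tfrac{10}9s.
\end{equation}
In particular $s\le\frac35b$. We reach a contradiction in three steps.

\emph{Step 1: $u\ge b/5$.} If $b\le2$, then \eqref{eq:k} with $k=\lceil b\rceil$ gives $u\ge1-s/b\ge\frac25\ge b/5$. If $b>2$, then \eqref{eq:k} with $k=3$ gives $u\ge\frac35+\frac b5-\frac s3\ge\frac35$. Now \eqref{eq:window} forces $s<\frac95$, and the same inequality gives $u>b/5$. So partitions of every level $0\le v<b/5$ are available.

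\emph{Step 2: $s>\frac14$ and $b>2$.} At level $v<b/5$ we have $I/J\to\infty$. So the stars contain in total $\gtrsim I^2/J$ pairs of distinct points. Use \eqref{eq:lowheight} for heights at most $X:=(GQ/R)^{1/4}$, and \eqref{eq:height} for larger heights. This gives
\[
I^2/J\lesssim|F|R^{2+\epsilon}\big(RQ^{-1}X^{7/2}+GX^{-1/2}\big)\lesssim|F|R^{2+\epsilon}G\,(GQ/R)^{-1/8}.
\]
By \eqref{eq:level}, it follows that $s\ge1-u+v+\frac18(b+u-5v-1)$. Letting $v\to b/5$ gives $s\ge\frac78(1-u)+\frac b5$. With the second part of \eqref{eq:five} we obtain
\[
\tfrac{23}{60}b+\tfrac1{36}s\ge\tfrac78.
\]
Since $b\le s+2$, this gives $s\ge\frac{39}{148}>\frac14$. Since $s\le\frac35b$, it also gives $b>2$.

\emph{Step 3: $s\le\frac15$.} Put $v_0:=\frac s2+u-1$. Then $v_0\ge0$, by \eqref{eq:kv} with $k=2$ and $v=0$. Also $v_0-\frac b5\le\frac7{15}b-\frac{11}{18}s-1<0$, by \eqref{eq:five}. Take the partition of level $v\in(v_0,b/5)$. Since $s<2(1-u+v)$, the conclusion of Lemma~\ref{lem:stars} with $k=2$ fails for large $j$. Hence the $2$-degenerate stars have total size greater than $I/2$. Those of size at least $D_0:=I/(4J)$ have total size at least $I/4$, and $D_0\to\infty$.

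Consider one of the latter stars, of size $D$. More than $D/2$ of its points lie on a line and are congruent modulo $\pp$. They form $\gtrsim D_0D$ pairs, whose common height is at most $X:=CR/(QD_0)$ for an absolute constant $C$. By \eqref{eq:lowheight},
\[
D_0I\lesssim|F|R^{3+\epsilon}Q^{-1}X^{7/2},\quad\text{that is,}\quad I/|F|\lesssim R^{2+\epsilon}X^{9/2}.
\]
By \eqref{eq:level}, it follows that $1-s\le\frac92(1+4v-b)$. Let $v\to v_0$ and use the second part of \eqref{eq:five}:
\[
29+9b\le20s+36u\le24b-20s.
\]
Thus $29+20s\le15b\le15s+30$, and so $s\le\frac15$.

Steps 2 and 3 contradict each other. This completes the proof of Proposition~\ref{prop:variable}.

\section{Further questions}\label{sec:questions}

Our arguments do not reach three dimensions, where the Kloosterman bound saves nothing over the trivial estimate for the multiplier. For the same reason they do not reach the maximal function in four dimensions.

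\begin{question}
Does \eqref{eq:allnorms} hold for $d=3$, with $\lambda_*=\lambda$, when $\lambda\not\equiv0,4,7\pmod8$? Does \eqref{eq:dyadic} hold for $d=4$ when the supremum is restricted to odd $\lambda$?
\end{question}

We have not tried to optimize the power saving in Theorem~\ref{thm:incidence}.

\begin{question}
What is the supremum of the admissible values of $c$ in Theorem~\ref{thm:incidence}?
\end{question}

Finally, Theorem~\ref{thm:dyadic} concerns a single dyadic block of radii.

\begin{question}
Do the sparse bounds of \cite{KLM} for the full maximal function extend to the interior of the triangle in Theorem~\ref{thm:dyadic}?
\end{question}

\end{document}
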